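\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rhoc}{\rho_{\mathrm c}}
\newcommand{\rhob}{\rho_{\mathrm b}}

\title{Exact metric-affine actions with a regular bounce for loop cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Loop quantum cosmology (LQC) and its variants mLQC-I and mLQC-II replace the big bang by a bounce. Their known metric-affine descriptions are $f(\cR)$ fits to numerical solutions. These apply to one equation of state, have a singular connection at the bounce, and miss the de Sitter past of mLQC-I. We give a 3-parameter family of algebraic actions, built from the Ricci tensor and auxiliary fields without derivatives, which yields the flat Friedmann dynamics of the three models exactly, independently of the matter content. Both branches of mLQC-I follow from one action. The connection is smooth at all times if the pressure is non-negative, and from the bounce onwards if $\rho+p>0$. Other actions of the same form are regular at all times for $p/\rho\geq w_0$, for any prescribed $w_0>-1$. With a barotropic fluid or a scalar field there is neither an extra degree of freedom nor an instantaneous mode. For the three algebraic actions and ordinary matter, scalar and tensor perturbations cross the bounce subluminally, without ghosts or gradient instabilities. We also show that, on Friedmann backgrounds, our construction exhausts the Ricci-based theories that reproduce a loop cosmology for all equations of state. None of them is an $f(\cR)$ theory, and none is regular before the bounce for all $p/\rho>-1$.
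}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

The singularity theorems show that General Relativity (GR) cannot describe the earliest stage of the universe \cite{HP}, and a quantum theory of gravity is expected to complete it there. Loop quantum cosmology (LQC) is a concrete example. Its quantum geometry bounds the energy density and turns the big bang into a bounce, and the evolution of sharply peaked states is well described by an effective Hamiltonian \cite{APS,AS}. That Hamiltonian is not unique. Regularizing the Lorentzian part of the constraint separately from the Euclidean part gives two further models, mLQC-I and mLQC-II \cite{YDM,DL,LSW1,LSW2}. The bounce is symmetric in LQC and mLQC-II, while in mLQC-I it is preceded by a contracting de Sitter phase of Planckian curvature. We call the three models loop cosmologies and take their effective dynamics as given.

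Since these models are defined after a symmetry reduction, one would like to know whether their equations follow from a generally covariant action. Two features guide the search. The equations need no initial data beyond those of GR, and they have the same form for every kind of matter. The first feature points to the metric-affine framework, and in particular to Ricci-Based Gravity (RBG), where the Lagrangian depends on the metric and on the symmetrized Ricci tensor of an independent connection. In these theories the connection is compatible with an auxiliary metric, related algebraically to the physical metric and to matter, and no new field propagates \cite{AOR,BJD}.

Olmo and Singh \cite{OS} reconstructed numerically a metric-affine $f(\cR)$ Lagrangian for LQC with a massless scalar. Delhom, Olmo and Singh \cite{DOS} extended the method and found one family of functions that fits the numerical Lagrangians of LQC, mLQC-II and the post-bounce branch of mLQC-I. These actions are approximate and tied to $p=\rho$, and the de Sitter asymptotics of mLQC-I was not recovered. Moreover, their bounce occurs at $f_\cR=0$, where the auxiliary metric degenerates. At such a point the shear and the scalar perturbations are known to diverge \cite{BO,Koivisto}. A similar degeneracy affects gravitational waves in Born-Infeld bounces \cite{BHOR}. Quadratic Ricci terms can keep the shear finite \cite{BO}, but they do not give the loop dynamics.

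Other frameworks have also been explored. Order reduction produces metric actions for the loop equations, but only perturbatively \cite{Sotiriou,RVL}. Mimetic gravity reproduces LQC exactly \cite{CM,LLNW}, at the cost of an additional scalar mode whose squared sound speed is negative \cite{HAP}. Non-polynomial quasi-topological gravities provide further non-singular Friedmann equations \cite{BM}. The closest exact result is due to Afshordi and Giesel \cite{AG}, who gave a closed-form cuscuton action for standard LQC, valid for all matter with $\rho+p>0$ and with no additional local degree of freedom. That theory has a preferred foliation on which an elliptic equation must be solved, corresponding to an infinite sound speed, and its perturbations were left open in \cite{AG}.

In this work we solve the metric-affine problem exactly, for the three loop cosmologies and without fixing the equation of state. The actions are given by \eqref{eq:action}, \eqref{eq:family} and Table~\ref{tab:param}. Their auxiliary metric is non-degenerate at the bounce, their perturbations are stable, and all signals travel inside the light cone, so that no instantaneous mode is needed. There is a price which the cuscuton does not pay. Before the bounce $p/\rho$ must stay away from $-1$, and in the remote past the auxiliary metric does not approach the physical one. We prove that every Ricci-based theory with an exact, regular and matter-independent loop bounce has these two properties.

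Several ingredients come from earlier work. Writing a metric-affine theory in terms of two metrics is standard \cite{AOR,SMvS}, and the relation between them that we use is disformal \cite{Bekenstein}. Our actions can also be read as GR with a modified matter coupling, in the sense of \cite{ADLMO,FC}. For homogeneous LQC, Ben Achour and Livine \cite{BAL} used a canonical transformation which maps the classical big bang to the remote past of a bouncing solution. Our construction lifts maps of that kind to local covariant field theories.

The paper is organized as follows. In section~\ref{sec:background} we introduce the actions and derive the condition under which they reproduce a given loop cosmology. In section~\ref{sec:exact} we solve it in closed form and study the regularity of the connection. Section~\ref{sec:pert} deals with degrees of freedom, perturbations and anisotropic solutions. In section~\ref{sec:unique} we show that the construction is exhaustive and that its restrictions cannot be removed. We close with the questions that remain open. The variation of the action and some elementary inequalities are given in the appendices.

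\section{Equivalence of the background dynamics}\label{sec:background}

We first write the three loop cosmologies in a common form, then introduce the covariant theories, and finally compare the two. We use signature $(-,+,+,+)$ and $\kappa=8\pi G$. For matter with density $\rho>0$ and pressure $p$ we define
\begin{equation}
w=\frac{p}{\rho},\qquad \sigma=\frac{\kappa}{3}(\rho+p),
\end{equation}
where $w$ need not be constant.

\subsection{Dynamics of loop cosmologies}

Let $\gamma\approx0.2375$ be the Barbero-Immirzi parameter, $\Delta$ the area gap, $\ell=\gamma\sqrt\Delta$ and $\rhoc=3/(\kappa\ell^2)$. Let $\beta=b/\gamma$, where $b$ is the usual variable conjugate to the volume. The Hamiltonian constraint and Hamilton's equations of a spatially flat universe with scale factor $a$ and Hubble rate $H$ are \cite{LSW2}
\begin{equation}\label{eq:loop}
\kappa\rho=3E(\beta),\qquad H=\frac12\frac{dE}{d\beta},\qquad \dot\beta=-\frac32\sigma ,
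\end{equation}
with
\begin{align}
\ell^2E_{\rm LQC}&=\sin^2(\ell\beta), &\ell\beta_*&=\pi,\nonumber\\
\ell^2E_{\rm I}&=\sin^2(\ell\beta)\left[1-(1+\gamma^2)\sin^2(\ell\beta)\right], &\ell\beta_*&=\arctan(1/\gamma),\label{eq:E}\\
\ell^2E_{\rm II}&=4\sin^2(\ell\beta/2)\left[1+\gamma^2\sin^2(\ell\beta/2)\right], &\ell\beta_*&=2\pi.\nonumber
\end{align}
In each case $E$ is positive on $(0,\beta_*)$, vanishes at both ends and has one maximum, at $\beta_{\rm b}$. This is the bounce, and we denote its density by $\rhob$. If $\sigma>0$ then $\beta$ decreases with time, so that $\beta>\beta_{\rm b}$ is the pre-bounce branch. For $|w|\leq1$ we have $|\dot\beta|\leq3E$, and the ends of the interval are not reached in finite time.

\subsection{Dynamics of the metric-affine theories}

The fields are the metric $g_{\mu\nu}$, an independent connection $\Gamma$ with Ricci tensor $\cR_{\mu\nu}$, and three auxiliary fields: two scalars $\chi$ and $N>0$, and a unit timelike vector $u^\mu$. Given two functions $\cE(\chi)$ and $V(\chi)>0$, we define
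\begin{equation}\label{eq:h}
h_{\mu\nu}=V^{-2/3}\left(g_{\mu\nu}+u_\mu u_\nu\right)-N^2u_\mu u_\nu ,\qquad \sqrt{-h}=\frac NV\sqrt{-g},
\end{equation}
and consider the action
\begin{equation}\label{eq:action}
\cS=\frac1{2\kappa}\int d^4x\left[\sqrt{-h}\left(h^{\mu\nu}\cR_{\mu\nu}(\Gamma)-6\chi\right)+6\sqrt{-g}\,\cE(\chi)\right]+\cS_m[g,\psi].
\end{equation}
Matter couples minimally to $g_{\mu\nu}$ and does not couple to $\Gamma$. We require $V(0)=1$, $\cE(0)=0$ and $\cE'(0)=1$, where a prime denotes $d/d\chi$. The field $\chi$ ranges over an open interval containing $[0,\infty)$ on which $\cE$ has no other zero.

With $\cR=g^{\mu\nu}\cR_{\mu\nu}$ and $\cR_{uu}=\cR_{\mu\nu}u^\mu u^\nu$, the bracket in \eqref{eq:action} is $\sqrt{-g}$ times
\begin{equation}\label{eq:Lg}
\frac{N}{V^{1/3}}\left(\cR+\cR_{uu}\right)-\frac{\cR_{uu}}{NV}-\frac{6N\chi}{V}+6\cE .
\end{equation}
No derivative acts on the auxiliary fields, so \eqref{eq:Lg} generalizes the Legendre form $\varphi\cR-W(\varphi)$ of an $f(\cR)$ Lagrangian. At zero curvature it has a critical point $(N,\chi)=(1,0)$ with Hessian determinant $-36$. Near that point $N$ and $\chi$ can be eliminated, leaving $\cR$ plus terms of second and higher order in $\cR$ and $\cR_{uu}$. Stationarity in $u^\mu$ then selects a timelike eigenvector of $\cR_{(\mu\nu)}$, and one obtains a function of the Ricci tensor alone. This elimination need not be single-valued at large curvature, so we take the single-valued action \eqref{eq:action} as the definition of the theory.

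The field equations are derived in appendix~\ref{app:eom}. Up to a projective mode which drops out, $\Gamma$ is the Levi-Civita connection of $h_{\mu\nu}$. The remaining equations are
\begin{align}
G^\mu{}_\nu(h)+3\chi\,\delta^\mu_\nu&=\frac VN\left(\kappa T^\mu{}_\nu+3\cE\,\delta^\mu_\nu\right),\label{eq:eomG}\\
\kappa\rho&=3\cE,\label{eq:eomrho}\\
N&=V\cE'+\sigma V' .\label{eq:eomN}
\end{align}
Here $\rho$ and $p$ are the energy density and mean pressure measured by $u^\mu$. The index of $G^\mu{}_\nu$ is raised with $h$ and that of $T^\mu{}_\nu$ with $g$. Wherever $N\neq V^{-1/3}$, equation \eqref{eq:eomG} forces $u^\mu$ to be an eigenvector of $T^\mu{}_\nu$. In vacuum we find $\chi=0$, $N=1$ and $h=g$, so the vacuum solutions are exactly those of GR.

We call a solution \emph{regular} when $N$ and $V$ are smooth, finite and positive. Then $h$ is a smooth Lorentzian metric and the connection is smooth.

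\subsection{Condition for equivalence}\label{sec:cond}

On a flat Friedmann background $u=\partial_t$ and
\begin{equation}\label{eq:hFLRW}
ds_h^2=-N^2dt^2+V^{-2/3}a^2d\vec x^{\,2},\qquad \tilde H=\frac1N\left(H-\frac{\dot V}{3V}\right),
\end{equation}
where $\tilde H$ is the Hubble rate of $h$. The time and space components of $G^\mu{}_\nu(h)$ are $-3\tilde H^2$ and $-3\tilde H^2-2\dot{\tilde H}/N$. Using \eqref{eq:eomrho}, equation \eqref{eq:eomG} therefore reduces to
\begin{equation}\label{eq:FLRW}
\tilde H^2=\chi,\qquad \dot{\tilde H}=-\frac32\sigma V .
\end{equation}
For $\rho>0$ we have $\chi>0$, and we orient time so that $\tilde H=\sqrt\chi$. Then $\dot\chi=-3\sigma V\sqrt\chi$, and \eqref{eq:hFLRW} gives $N\sqrt\chi=H+\sigma V'\sqrt\chi$. When we insert \eqref{eq:eomN} the terms containing $\sigma$ cancel, leaving
\begin{equation}\label{eq:Friedmann}
H=\sqrt\chi\,V\cE' .
\end{equation}
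The pressure has dropped out of the Friedmann equation. This distinguishes \eqref{eq:action} from a generic RBG, where $H$ depends on $\rho$, $p$ and the sound speed \cite{BHOR}.

Now define $\beta$ and $E$ by
\begin{equation}\label{eq:match}
\beta=\int_0^{\sqrt\chi}\frac{ds}{V(s^2)},\qquad E(\beta)=\cE(\chi).
\end{equation}
Since $d\chi/d\beta=2\sqrt\chi\,V$, equations \eqref{eq:eomrho}, \eqref{eq:Friedmann} and the second of \eqref{eq:FLRW} become precisely the three equations \eqref{eq:loop}. Conversely, given a solution of \eqref{eq:loop}, define $\chi$ by \eqref{eq:match} and $N$ by \eqref{eq:eomN}. Then $\dot\chi=-3\sigma V\sqrt\chi$, so \eqref{eq:hFLRW} gives $\tilde H=\sqrt\chi$ and \eqref{eq:FLRW} holds. We have not divided by $H$ or $\sigma$, nor used an equation of state. We have thus shown the following.

\begin{quote}\itshape
Let $V$ and $\cE$ satisfy \eqref{eq:match} for one of the functions \eqref{eq:E}, with $\beta\to\beta_*$ as $\chi\to\infty$. For any matter content, every regular flat Friedmann solution of \eqref{eq:action} with $\rho>0$ solves the loop equations \eqref{eq:loop}, up to time reversal. Conversely, every solution of \eqref{eq:loop} is a regular solution of \eqref{eq:action} as long as $V\cE'+\sigma V'>0$.
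\end{quote}

The nonlinear differential equation of \cite{OS,DOS} has been replaced by a quadrature. The bounce now occurs at $\cE'=0$, where there is no reason for $h$ to degenerate.

\section{Exact solutions}\label{sec:exact}

\subsection{A family of algebraic actions}

Condition \eqref{eq:match} leaves one function free, and we can use it to make both $\cE$ and $V$ algebraic. Consider the three-parameter family
\begin{equation}\label{eq:family}
\cE=\chi_0\,z\,(1+4\xi z),\qquad V=(1+m)\sqrt{1+qm},\qquad m=\frac{\chi}{\chi_0},\quad z=\frac{m}{(1+m)^2},
\end{equation}
with $\chi_0$, $q$ and $\xi$ as in Table~\ref{tab:param}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\ell^2\chi_0$ & $q$ & $\xi$ & $\rhob/\rhoc$\\ \hline
\textbf{LQC} & $4$ & $0$ & $0$ & $1$\\ \hline
\textbf{mLQC-I} & $1/(1+\gamma^2)$ & $\gamma^2/(1+\gamma^2)$ & $0$ & $1/[4(1+\gamma^2)]$\\ \hline
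\textbf{mLQC-II} & $16$ & $0$ & $\gamma^2$ & $4(1+\gamma^2)$\\ \hline
\end{tabular}
\caption{Parameters for which \eqref{eq:family} reproduces each loop cosmology exactly, and the resulting bounce density. The mLQC-I row covers both branches.}
\label{tab:param}
\end{table}

For $q=0$, the integral \eqref{eq:match} gives $m=\tan^2(\beta/\sqrt{\chi_0})$, and so $4z=\sin^2(2\beta/\sqrt{\chi_0})$. With the first and third rows of the table, $\cE$ becomes $E_{\rm LQC}$ and $E_{\rm II}$. For the second row we have $\chi_0=(1-q)/\ell^2$, and the integral gives
\begin{equation}
\tan^2(\ell\beta)=\frac{(1-q)m}{1+qm},\qquad\text{that is,}\qquad (1+\gamma^2)\sin^2(\ell\beta)=\frac m{1+m}.
\end{equation}
Substituting in \eqref{eq:E} we obtain $E_{\rm I}=\chi_0m/(1+m)^2=\cE$. In all three cases $m\in(0,\infty)$ corresponds to the whole interval $\beta\in(0,\beta_*)$, so the condition of section~\ref{sec:cond} is met.

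Since $\cE'=(1+8\xi z)(1-m)/(1+m)^3$, the bounce is at $m=1$ and the pre-bounce branch is $m>1$. Equation \eqref{eq:Friedmann} becomes
\begin{equation}
H^2=\chi_0\,z\,(1-4z)\,(1+8\xi z)^2\,(1+qm).
\end{equation}
Each density below $\rhob$ corresponds to two values $m$ and $1/m$, which have the same $z$. The bounce is therefore symmetric for $q=0$. For mLQC-I we get
\begin{equation}
3H^2=\kappa\rho\left(1-\frac\rho\rhob\right)(1+qm),\qquad m=\frac{1\mp\sqrt{1-\rho/\rhob}}{1\pm\sqrt{1-\rho/\rhob}} .
\end{equation}
The upper signs give the post-bounce Friedmann equation of \cite{LSW1}, and the lower signs give the pre-bounce one. As $m\to\infty$,
\begin{equation}
H^2\to q\chi_0=\frac1{\Delta(1+\gamma^2)^2},
\end{equation}
which is the exact de Sitter rate of mLQC-I. Note also that \eqref{eq:family} contains no logarithm. The logarithmic term common to the fits of \cite{DOS} is thus not required by the loop dynamics itself.

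\subsection{Regularity of the connection}\label{sec:reg}

As $V$ is smooth and positive for every $m\geq0$, we only need the sign of $N=V\cE'+\sigma V'$. We have $V'>0$ always, and $\cE'\geq0$ for $m\leq1$. Hence $N>0$ at the bounce and after it whenever $\rho+p>0$. For the pre-bounce branch we evaluate $N$ using $\sigma=(1+w)\cE$. When $\xi=0$,
\begin{equation}\label{eq:NI}
N=\frac{(1+wm)\sqrt{1+qm}}{(1+m)^2}+\frac{(1+w)\,qm}{2(1+m)\sqrt{1+qm}},
\end{equation}
which is positive for $w\geq0$. When $q=0$, we set $y=1/(1+m)$, so that $z=y(1-y)$, and $e(y)=\cE/\chi_0$. Then
\begin{equation}\label{eq:NII}
N=(1+w)\,e-y\,e_y,\qquad e_y=(1-2y)(1+8\xi z),\qquad e_{yy}=-2+8\xi-48\xi z .
\end{equation}
For $\xi<1/4$ the function $e$ is strictly concave and $e(0)=0$. Therefore $e-ye_y>0$, and again $N>0$ for $w\geq0$.

Negative pressures before the bounce can be covered by a different choice of the free function. Equation \eqref{eq:eomN} can be written as
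\begin{equation}\label{eq:Nbeta}
N\sqrt\chi=H+\frac\sigma2\,\frac{d\ln V}{d\beta},\qquad \sqrt\chi=\int_0^\beta V\,d\beta' .
\end{equation}
Take $V=\cos^{-2n}\theta$, with $\theta=\pi\beta/(2\beta_*)$ and $n$ a positive integer. Then $\sqrt\chi$ is an odd polynomial in $\tan\theta$ with positive coefficients. This defines $V$ and $\cE$ as analytic functions of $\chi\in[0,\infty)$, and
\begin{equation}
N\sqrt\chi=H+\frac{n\pi}{2\beta_*}(1+w)\,E\tan\theta .
\end{equation}
The ratio $|H|/(E\tan\theta)$ is bounded on $[\beta_{\rm b},\beta_*)$, because $E$ has a zero of finite order at $\beta_*$ and $\tan\theta$ has a simple pole there. For $w\geq w_0>-1$, the right-hand side is thus positive once $n$ is large enough. In summary:

\begin{quote}\itshape
For the actions of Table~\ref{tab:param} with $\gamma<1/2$, a solution of \eqref{eq:loop} is regular at all times if $p\geq0$, and at and after the bounce if $\rho+p>0$. For each loop cosmology and each $w_0>-1$, there is an action \eqref{eq:action} for which all solutions with $w\geq w_0$ are regular at all times.
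\end{quote}

In particular, a bounce followed by slow-roll inflation is reproduced exactly by the actions of Table~\ref{tab:param}.

\section{Beyond the isotropic background}\label{sec:pert}

In this section matter is either a barotropic fluid with $c^2=dp/d\rho$, or a scalar field with Lagrangian $P(X,\phi)$, where $X=-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi>0$. For the scalar, $p=P$ and $\rho+p=2XP_X$, and we assume $c^2=P_X/\rho_X>0$. We use the actions of Table~\ref{tab:param} and suppose that
\begin{equation}\label{eq:hyp}
\gamma^2\leq\frac1{12},\qquad -1<w\leq1,\qquad \max(0,w)\leq c^2\leq1 .
\end{equation}
These conditions hold for the standard value of $\gamma$, for fluids with constant $w\in[0,1]$, and for a canonical scalar with any non-negative potential. Derivatives with respect to $\chi$ are taken at fixed $\phi$.

\subsection{Degrees of freedom}

We show in appendix~\ref{app:bounds} that $N<V^{-1/3}$ whenever $\rho>0$ and $p\leq\rho$. For the matter just described, these inequalities hold in the frame of any observer. Hence $u^\mu$ must be an eigenvector of $T^\mu{}_\nu$, that is, the velocity of the matter. Using \eqref{eq:eomrho}, the right-hand side of \eqref{eq:eomG} is $3\sigma V/N$ times the projector $\delta^\mu_\nu+u^\mu u_\nu$, which is the same for $g$ and $h$. Without any symmetry assumption, \eqref{eq:eomG} is then Einstein's equation for $h$ with a perfect fluid source,
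\begin{equation}\label{eq:EF}
\kappa\tilde\rho=3\chi,\qquad \kappa(\tilde\rho+\tilde p)=\frac{3\sigma V}{N}.
\end{equation}
Its squared sound speed is $\tilde c^2=(\sigma V/N)'-1$. From $\sigma'=(1+c^2)\cE'$ and \eqref{eq:eomN} we obtain
\begin{equation}\label{eq:Sigma}
\Sigma\equiv N^2\tilde c^2=c^2(V\cE')^2-\sigma\,(V^2\cE')'-\sigma^2VV'' .
\end{equation}
Appendix~\ref{app:bounds} shows that $\Sigma>0$ under \eqref{eq:hyp}.

For a barotropic fluid, $\rho$, $p$, $V$ and $N$ are smooth functions of $\chi$, and so of $\tilde\rho$. The source \eqref{eq:EF} is again barotropic, and $g$ is recovered algebraically from \eqref{eq:h}. For a scalar field, the kinetic term built with $h$ is $\tilde X=X/N^2$. Using $(\ln X)'=2c^2\cE'/\sigma$ we find
\begin{equation}\label{eq:Xt}
\frac12(\ln\tilde X)'=\frac{c^2\cE'}{\sigma}-\frac{N'}{N}=\frac{\tilde c^2N}{\sigma V}=\frac{\tilde p\,'}{\tilde\rho+\tilde p}>0 .
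\end{equation}
So $\chi$ is locally a smooth function of $(\tilde X,\phi)$, also at the bounce. The function $\tilde P(\tilde X,\phi)=\tilde p$ obeys $2\tilde X\tilde P_{\tilde X}=\tilde\rho+\tilde p$, so \eqref{eq:EF} is the stress tensor of a scalar with Lagrangian $\tilde P$. The equivalence also holds between the actions. Indeed, on the algebraic equations the terms of \eqref{eq:action} without curvature, including matter, add up to $\sqrt{-h}\,[-\tilde\rho+(\rho+p)V/N]=\sqrt{-h}\,\tilde P$.

In both cases the matter equation follows from \eqref{eq:eomG}--\eqref{eq:eomN} by diffeomorphism invariance. Wherever $N>0$, the theory is therefore equivalent to GR coupled to one fluid or one scalar with finite, positive sound speed. It has the degrees of freedom of GR with the original matter, and no additional elliptic equation.

\subsection{Stability across the bounce}

The background of $h$ is an expanding universe with $\tilde H>0$ and $\tilde\rho+\tilde p>0$, so the standard results of perturbation theory apply to it. For a scalar field or an irrotational fluid, the quadratic action of the comoving curvature perturbation $\zeta$ is \cite{GM}
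\begin{equation}
\cS_S=\frac12\int d\tilde t\,d^3x\,\tilde a^3\,\frac{\tilde\rho+\tilde p}{\tilde c^2\tilde H^2}\left[(\partial_{\tilde t}\zeta)^2-\frac{\tilde c^2}{\tilde a^2}(\nabla\zeta)^2\right],
\end{equation}
and tensor modes $D_{ij}$ have the action of GR. Substituting $d\tilde t=Ndt$ and $\tilde a^3=a^3/V$ gives
\begin{align}
\cS_S&=\frac3{2\kappa}\int dt\,d^3x\,\frac{a^3\sigma}{\chi\Sigma}\left[\dot\zeta^2-\frac{c_S^2}{a^2}(\nabla\zeta)^2\right], & c_S^2&=V^{2/3}\Sigma,\\
\cS_T&=\frac1{8\kappa}\int dt\,d^3x\,\frac{a^3}{NV}\left[\dot D_{ij}^2-\frac{c_T^2}{a^2}(\nabla D_{ij})^2\right], & c_T&=V^{1/3}N .
\end{align}
Here $c_S$ and $c_T$ are the speeds measured with the physical metric. No coefficient contains an inverse power of $H$. The bounds of appendix~\ref{app:bounds} then give the following.

\begin{quote}\itshape
Under \eqref{eq:hyp}, on every regular Friedmann solution of the three actions, the coefficients of $\cS_S$ and $\cS_T$ are smooth and positive, and $0<c_S<1$, $0<c_T<1$. For $p\geq0$ this holds at all times.
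\end{quote}

Every mode thus obeys a linear equation with smooth coefficients through the bounce. The perturbations of $g$ are also finite there, because $g$ is a smooth function of $h$ and of the matter variables.

\subsection{The massless scalar}

For the matter considered in \cite{OS,DOS}, with $w=c^2=1$, the equivalence is fully explicit. In LQC and mLQC-I, equations \eqref{eq:NI} and \eqref{eq:EF} give
\begin{equation}
N=\frac{1+2qm}{(1+m)\sqrt{1+qm}},\qquad \tilde p=\frac{\tilde\rho}{1+2qm},\qquad \tilde X=\frac{(1+qm)\,\tilde\rho}{(1+2qm)^2}.
\end{equation}
Eliminating $\tilde\rho$, we find a free field for LQC and a Dirac-Born-Infeld field for mLQC-I:
\begin{equation}
\tilde P_{\rm LQC}=\tilde X,\qquad \tilde P_{\rm I}=\frac{\rhoc}{2\gamma^2}\left(1-\sqrt{1-\frac{4\gamma^2\tilde X}{\rhoc}}\right).
\end{equation}
In particular, every solution $(h,\phi)$ of GR with a massless scalar and $\tilde X>0$ gives an exact solution of the LQC action,
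\begin{equation}\label{eq:map}
g_{\mu\nu}=V^{2/3}h_{\mu\nu}-\left(V^2-V^{2/3}\right)\frac{\partial_\mu\phi\,\partial_\nu\phi}{2\tilde X},\qquad V=1+\frac{\tilde X}{4\rhoc}.
\end{equation}
Its density is $\rho=\tilde X/V^2\leq\rhoc$, however inhomogeneous the solution is.

As an example, take $ds_h^2=-d\tau^2+\sum_i\tau^{2p_i}dx_i^2$ with $\sum_ip_i=1$ and $\sum_ip_i^2<1$. Then $2\kappa\tilde X=(1-\sum_ip_i^2)/\tau^2$, and $V=1+\tau_0^2/\tau^2$ with $\tau_0^2=(1-\sum_ip_i^2)/(8\kappa\rhoc)$. The physical metric is of Bianchi I type, with
\begin{equation}
t=\tau-\frac{\tau_0^2}\tau,\qquad a_i=V^{1/3}\tau^{p_i},\qquad a_1a_2a_3=\sqrt{t^2+4\tau_0^2},\qquad H_i-H_j=\frac{p_i-p_j}{\sqrt{t^2+4\tau_0^2}} .
\end{equation}
The volume bounces and the shear stays finite, unlike at an $f_\cR=0$ bounce \cite{BO}. The singularity $\tau=0$ of $h$ lies at $t=-\infty$, where $a_i\propto|t|^{2/3-p_i}$. We thus recover the Kasner transition $p_i\mapsto2/3-p_i$ of Bianchi I LQC \cite{WE}, which is known to occur in other modified gravities too \cite{CWE}.

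These solutions are also causally geodesically complete. Since $-1/3<p_i<1$, each $a_i$ is bounded below by a multiple of $(1+|t|)^{-1/3}$. The affine length $\int dt\,(k_0+\sum_ik_i^2/a_i^2)^{-1/2}$, with constant momenta $k_i$ and $k_0\in\{0,1\}$, then diverges in both time directions.

\section{Uniqueness and limits of the construction}\label{sec:unique}

We now ask whether another Ricci-based theory could do better. The field equations of any RBG have the form \cite{AOR,DOS}
\begin{equation}\label{eq:RBG}
G^\mu{}_\nu(h)=\frac{\sqrt{-g}}{\sqrt{-h}}\left(\kappa T^\mu{}_\nu+U\delta^\mu_\nu\right),
\end{equation}
where $h$ and the scalar $U$ are related algebraically to $g$ and $T^\mu{}_\nu$, possibly with several branches. We use only this form, which includes \eqref{eq:eomG}. On a flat Friedmann background, a regular $h$ can be written as in \eqref{eq:hFLRW}, and \eqref{eq:RBG} becomes
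\begin{equation}\label{eq:RBGFLRW}
3\tilde H^2=\frac VN(\kappa\rho-U),\qquad \dot{\tilde H}=-\frac32\sigma V .
\end{equation}
The $f(\cR)$ theories have $N^2=V^{-2/3}=f_\cR$.

\subsection{Theories that work for all equations of state}

The pair $(\beta,\sigma)$ encodes $\rho$, $p$ and the side of the bounce. Let $\mathcal O\subset(0,\beta_*)\times(0,\infty)$ be an open set whose sections at fixed $\beta$ are intervals. Consider a branch of \eqref{eq:RBG} on which $N>0$, $V>0$ and $U$ are smooth functions on $\mathcal O$. Suppose that every solution of \eqref{eq:loop} with a barotropic fluid and $0\leq c^2\leq1$ solves \eqref{eq:RBGFLRW} while it stays in $\mathcal O$.

Such trajectories have $\dot\sigma=-3H(1+c^2)\sigma$. At a point with $H\neq0$, the possible values of $\dot\sigma$ therefore fill an interval. By \eqref{eq:hFLRW},
\begin{equation}
N\tilde H=H+\frac{\sigma}{2}\frac{\partial_\beta V}{V}-\frac{\dot\sigma}3\frac{\partial_\sigma V}{V}.
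\end{equation}
The first equation in \eqref{eq:RBGFLRW} says that the square of this expression does not depend on $\dot\sigma$. Hence $\partial_\sigma V=0$, and $\tilde H$ is a smooth function on $\mathcal O$. The second equation reads $-\frac32\sigma\,\partial_\beta\tilde H+\dot\sigma\,\partial_\sigma\tilde H=-\frac32\sigma V$, which forces $\partial_\sigma\tilde H=0$ and $\partial_\beta\tilde H=V$. These relations extend to $H=0$ by continuity. So $V$ and $\tilde H$ depend on $\beta$ alone, and
\begin{equation}\label{eq:class}
\frac{d\tilde H}{d\beta}=V,\qquad N\tilde H=H+\frac\sigma2\frac{d\ln V}{d\beta},\qquad U=\kappa\rho-\frac{3N\tilde H^2}{V}.
\end{equation}

Suppose further that $\mathcal O$ contains all values of $\beta$, and that GR is recovered at late times, meaning that $V\to1$ and $\tilde H\to0$ as $\beta\to0$. Then $\tilde H=\int_0^\beta V d\beta'$, and \eqref{eq:class} reproduces \eqref{eq:Nbeta} and \eqref{eq:eomG} with $\chi=\tilde H^2$. Before the bounce we have $H<0<\tilde H$, so $N>0$ requires $\sigma\,d\ln V/d\beta>2|H|$. This fails for small enough $\sigma$. We conclude:

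\begin{quote}\itshape
A Ricci-based theory that reproduces a loop cosmology in the above sense, with GR as its late-time limit, agrees on flat Friedmann backgrounds with \eqref{eq:action} for some function $V$. At each pre-bounce density it can be regular only if $1+w$ exceeds a positive threshold.
\end{quote}

The range $w\geq w_0>-1$ obtained in section~\ref{sec:reg} can therefore not be enlarged to all $w>-1$.

The behaviour in the remote past is forced as well. Take any solution of \eqref{eq:RBGFLRW} that is regular for $t\leq t_1$, with $\sigma\geq0$ and $\tilde H(t_1)>0$. Since $\tilde H$ cannot increase, it is positive at all earlier times, and $\tilde a^3=a^3/V$ is an increasing function of time. Hence $V$ is bounded below by a multiple of $a^3$ for $t\leq t_1$, and it diverges in the past of a bouncing universe. A regular Ricci-based bounce cannot have $h\to g$ at both ends.

\subsection{Why $f(\cR)$ is not enough}

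For an $f(\cR)$ theory, $N=V^{-1/3}$ in \eqref{eq:class} does not depend on $\sigma$. This requires $dV/d\beta=0$, and then $dH/d\beta=V^{2/3}$ is constant on an interval. That is impossible, since $H(\beta)$ is a non-constant trigonometric polynomial. So no $f(\cR)$ theory reproduces a loop cosmology for all fluids in any open set $\mathcal O$, however small.

Fixing the equation of state does not remove the degeneracy of the auxiliary metric. Barrag\'an and Olmo \cite{BO} argued that $f(\cR)$ bounces with a GR limit need $f_\cR=0$. For the symmetric loop cosmologies we can prove a statement that also covers multivalued Lagrangians and assumes no GR limit.

\begin{quote}\itshape
For constant $w\in(-1/3,1]$, no metric-affine $f(\cR)$ theory reproduces the complete LQC or mLQC-II solution with $f_\cR$ smooth, finite and positive at all times.
\end{quote}

Suppose otherwise. Let $Y=1/(a\sqrt{f_\cR})>0$, and let $\eta$ be conformal time measured from the bounce. Then $\tilde H=-dY/d\eta$, and the second equation in \eqref{eq:RBGFLRW} becomes
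\begin{equation}\label{eq:EmdenFowler}
\frac{d^2Y}{d\eta^2}=\frac32\,\sigma a^4\,Y^3 .
\end{equation}
Below, $C$ denotes various positive constants. Both models have $H^2\leq C\rho$, with $\rho\propto a^{-3(1+w)}$. Integrating $|d\eta|=|da|/(a^2|H|)$ gives $a^{(1+3w)/2}\leq C(1+|\eta|)$. As $a\to\infty$ at both ends, $\eta$ covers the whole real line. Moreover, $\sigma a^4\propto a^{1-3w}$, the scale factor is bounded below, and $3w-1\leq(1+3w)/2$. It follows that $\sigma a^4\geq C/(1+|\eta|)$.

By \eqref{eq:EmdenFowler}, $Y$ is strictly convex. After reflecting $\eta$ if needed, we have $dY/d\eta>0$ and $Y\geq C(1+\eta)$ for large $\eta$, and therefore $d^2Y/d\eta^2\geq CY^2$. Multiplying by $dY/d\eta$ and integrating gives $dY/d\eta\geq CY^{3/2}$ for large $\eta$. Thus $Y$ blows up at finite $\eta$, which is a contradiction. For these two models, the degenerate auxiliary metric of \cite{OS,DOS} cannot be cured by a better choice of $f$.

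\section{Outlook}

We have shown that LQC, mLQC-II and both branches of mLQC-I are the exact flat Friedmann dynamics of one family of covariant metric-affine actions. The actions are algebraic, do not depend on the matter content, and have parameters fixed by $\gamma$ and the area gap. For ordinary matter their connection is regular, and their perturbations cross the bounce with positive kinetic terms and subluminal speeds. The step that makes this possible is to rescale time and space differently in the auxiliary metric. The physical universe can then bounce while the auxiliary one keeps expanding.

Some limitations should be kept in mind. The auxiliary metric still has a big bang, although it lies at infinite physical time in the past. In that limit $c_T\to0$ for LQC and mLQC-II, and the tensor kinetic coefficient $1/(NV)$ tends to zero for mLQC-I. We have not studied whether perturbations become strongly coupled there. Also, $u^\mu$ is fixed algebraically only when the stress tensor has a unique timelike eigenvector, and it drops out in vacuum. For other sources, such as a pure cosmological constant or a scalar with spacelike gradient, we have not shown that \eqref{eq:action} gives a well-defined evolution. Finally, stability has been established for the actions of Table~\ref{tab:param} with a single matter component, and not for the higher-$n$ actions of section~\ref{sec:reg}.

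The equivalence with loop cosmology concerns the isotropic background. We do not claim that the perturbation equations agree with those of the dressed-metric or hybrid approaches, nor that the anisotropic solutions agree with Bianchi I LQC beyond the Kasner transition. Section~\ref{sec:unique} shows that on Friedmann backgrounds the remaining freedom is one function $V$, on which both propagation speeds depend. It would be interesting to see whether information from loop quantum gravity beyond the homogeneous sector can fix that function.

\appendix

\section{Derivation of the field equations}\label{app:eom}

The connection enters \eqref{eq:action} only through the Palatini action of $h$. Its equation therefore makes it the Levi-Civita connection of $h$, up to a projective transformation that leaves $\cR_{(\mu\nu)}$ unchanged \cite{ABBOO}. The remaining variation is
\begin{equation}\label{eq:var}
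2\kappa\,\delta\cS=\int d^4x\left[-\sqrt{-h}\left(G^{\mu\nu}(h)+3\chi h^{\mu\nu}\right)\delta h_{\mu\nu}+\sqrt{-g}\,M^{\mu\nu}\delta g_{\mu\nu}+6\left(\sqrt{-g}\,\cE'-\sqrt{-h}\right)\delta\chi\right],
\end{equation}
where $M^{\mu\nu}=\kappa T^{\mu\nu}+3\cE g^{\mu\nu}$.

The general linear group acts transitively on pairs formed by a Lorentzian metric and a unit timelike covector. Every variation of $(g,u)$ that preserves the normalization can thus be written as
\begin{equation}
\delta g_{\mu\nu}=2g_{\alpha(\mu}\epsilon^\alpha{}_{\nu)},\qquad \delta u_\mu=u_\alpha\epsilon^\alpha{}_\mu ,
\end{equation}
with $\epsilon^\alpha{}_\mu$ arbitrary. At fixed $N$ and $\chi$, \eqref{eq:h} gives $\delta h_{\mu\nu}=2h_{\alpha(\mu}\epsilon^\alpha{}_{\nu)}$. Hence
\begin{equation}
\sqrt{-h}\left(G^\mu{}_\nu(h)+3\chi\delta^\mu_\nu\right)=\sqrt{-g}\,M^\mu{}_\nu ,
\end{equation}
which is \eqref{eq:eomG}.

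A variation of $N$ and $\chi$ at fixed $(g,u)$ changes $h$ by an expression of the same form, with
\begin{equation}
\epsilon^\alpha{}_\mu=-\frac{\delta N}{N}u^\alpha u_\mu-\frac{V'\delta\chi}{3V}\,\Pi^\alpha{}_\mu,\qquad \Pi^\alpha{}_\mu=\delta^\alpha_\mu+u^\alpha u_\mu .
\end{equation}
By \eqref{eq:eomG}, the first term of \eqref{eq:var} is then $-2\sqrt{-g}\,M^\mu{}_\alpha\epsilon^\alpha{}_\mu$. The coefficient of $\delta N$ gives $M_{\mu\nu}u^\mu u^\nu=\kappa\rho-3\cE=0$, which is \eqref{eq:eomrho}. It follows that $M^\mu{}_\alpha\Pi^\alpha{}_\mu=3\kappa p+9\cE=9\sigma$. The coefficient of $\delta\chi$ then gives $\sigma V'/V+\cE'-N/V=0$, which is \eqref{eq:eomN}.

Lastly, \eqref{eq:eomG} implies that $h_{\mu\alpha}M^\alpha{}_\nu$ is symmetric. Since $M_{\mu\nu}$ is also symmetric,
\begin{equation}
\left(V^{-2/3}-N^2\right)u_{[\mu}T_{\nu]\alpha}u^\alpha=0 .
\end{equation}
This is the eigenvector condition used in the text.

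\section{Bounds on the propagation speeds}\label{app:bounds}

We prove that $\Sigma>0$, $V^{2/3}\Sigma<1$ and $V^{1/3}N<1$ for all $m>0$ under \eqref{eq:hyp}. We use units with $\chi_0=1$. Since $N$ increases with $w$, it suffices to prove the last inequality at $w=1$, and it then holds for all $w\leq1$.

\paragraph{LQC and mLQC-II.} Here $q=0$, $0\leq\xi\leq1/12$, $V=1/y$ and $0<y<1$. We will use $y^{-k}>1+k(1-y)$ for $k>0$. At $w=1$, \eqref{eq:NII} gives $N=y+8\xi y^3(1-y)$, so
\begin{equation}
V^{1/3}N\leq y^{2/3}\left[1+\tfrac23(1-y)\right]<1 .
\end{equation}
Next, $V''=0$, $V^2\cE'=-e_y$ and $d/dm=-y^2d/dy$. Equation \eqref{eq:Sigma} becomes
\begin{equation}
\Sigma=y^2\left[c^2e_y^2-(1+w)\,e\,e_{yy}\right],
\end{equation}
which is positive because $e_{yy}<0$. It is largest at $c^2=w=1$, where the bracket equals $1+48\xi z^2+128\xi^2z^3$. Using $z\leq1/4$ and $z\leq1-y$,
\begin{equation}
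V^{2/3}\Sigma\leq y^{4/3}\left[1+(12\xi+8\xi^2)(1-y)\right]\leq y^{4/3}\left[1+\tfrac43(1-y)\right]<1 .
\end{equation}

\paragraph{mLQC-I.} Here $\xi=0$ and $0<q\leq1/13$. At $w=1$, \eqref{eq:NI} and the inequality $(1+2qm)^2\leq(1+qm)(1+4qm)$ give
\begin{equation}
VN^3=\frac{(1+2qm)^3}{(1+m)^2(1+qm)}\leq\frac{(1+2qm)(1+4qm)}{(1+m)^2}<1 .
\end{equation}
Equation \eqref{eq:Sigma} becomes
\begin{equation}\label{eq:SigmaI}
\Sigma=c^2\,\frac{(1+qm)(1-m)^2}{(1+m)^4}+(1+w)\,z\left[q+\frac{2(1-q)}{(1+m)^2}\right]-(1+w)^2z^2\,VV'',
\end{equation}
where
\begin{equation}
VV''=q(1+m)\left[1-\frac{q(1+m)}{4(1+qm)}\right],\qquad 0<VV''<q(1+m).
\end{equation}
For $-1<w\leq0$ we have $(1+w)zVV''<q$, so the second term of \eqref{eq:SigmaI} exceeds the third and $\Sigma>0$. For $0\leq w\leq1$, $\Sigma$ is at least its value at $c^2=w$, which is a concave function of $w$. That function is positive at $w=0$, as just shown, and at $w=1$ it equals $1/[(1+m)^2(1+qm)]$. Hence $\Sigma>0$ on the whole range.

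For the upper bound we drop the last term of \eqref{eq:SigmaI} and set $c^2=w=1$, obtaining
\begin{equation}
\Sigma\leq\frac{(1+m)^2+qm\left[(1-m)^2+2(1+m)^2-4\right]}{(1+m)^4}\leq\frac{1+3qm}{(1+m)^2}.
\end{equation}
Therefore $V^{2/3}\Sigma\leq(1+3qm)(1+qm)^{1/3}(1+m)^{-4/3}<1$.

\begin{thebibliography}{99}

\bibitem{HP} S.~W.~Hawking and R.~Penrose, \emph{The singularities of gravitational collapse and cosmology}, Proc. Roy. Soc. Lond. A \textbf{314} (1970) 529.

\bibitem{APS} A.~Ashtekar, T.~Pawlowski and P.~Singh, \emph{Quantum nature of the big bang: improved dynamics}, Phys. Rev. D \textbf{74} (2006) 084003 [gr-qc/0607039].

\bibitem{AS} A.~Ashtekar and P.~Singh, \emph{Loop quantum cosmology: a status report}, Class. Quant. Grav. \textbf{28} (2011) 213001 [arXiv:1108.0893].

\bibitem{YDM} J.~Yang, Y.~Ding and Y.~Ma, \emph{Alternative quantization of the Hamiltonian in loop quantum cosmology}, Phys. Lett. B \textbf{682} (2009) 1.

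\bibitem{DL} A.~Dapor and K.~Liegener, \emph{Cosmological effective Hamiltonian from full loop quantum gravity dynamics}, Phys. Lett. B \textbf{785} (2018) 506.

\bibitem{LSW1} B.-F.~Li, P.~Singh and A.~Wang, \emph{Towards cosmological dynamics from loop quantum gravity}, Phys. Rev. D \textbf{97} (2018) 084029 [arXiv:1801.07313].

\bibitem{LSW2} B.-F.~Li, P.~Singh and A.~Wang, \emph{Qualitative dynamics and inflationary attractors in loop cosmology}, Phys. Rev. D \textbf{98} (2018) 066016 [arXiv:1807.05236].

\bibitem{AOR} V.~I.~Afonso, G.~J.~Olmo and D.~Rubiera-Garcia, \emph{Mapping Ricci-based theories of gravity into general relativity}, Phys. Rev. D \textbf{97} (2018) 021503.

\bibitem{BJD} J.~Beltr\'an Jim\'enez and A.~Delhom, \emph{Ghosts in metric-affine higher order curvature gravity}, Eur. Phys. J. C \textbf{79} (2019) 656.

\bibitem{OS} G.~J.~Olmo and P.~Singh, \emph{Covariant effective action for loop quantum cosmology \`a la Palatini}, JCAP \textbf{01} (2009) 030 [arXiv:0806.2783].

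\bibitem{DOS} A.~Delhom, G.~J.~Olmo and P.~Singh, \emph{A diffeomorphism invariant family of metric-affine actions for loop cosmologies}, JCAP \textbf{06} (2023) 059 [arXiv:2302.04285].

\bibitem{BO} C.~Barrag\'an and G.~J.~Olmo, \emph{Isotropic and anisotropic bouncing cosmologies in Palatini gravity}, Phys. Rev. D \textbf{82} (2010) 084015 [arXiv:1005.4136].

\bibitem{Koivisto} T.~S.~Koivisto, \emph{Bouncing Palatini cosmologies and their perturbations}, Phys. Rev. D \textbf{82} (2010) 044022 [arXiv:1004.4298].

\bibitem{BHOR} J.~Beltr\'an Jim\'enez, L.~Heisenberg, G.~J.~Olmo and D.~Rubiera-Garcia, \emph{On gravitational waves in Born-Infeld inspired non-singular cosmologies}, JCAP \textbf{10} (2017) 029 [arXiv:1707.08953].

\bibitem{Sotiriou} T.~P.~Sotiriou, \emph{Covariant effective action for loop quantum cosmology from order reduction}, Phys. Rev. D \textbf{79} (2009) 044035 [arXiv:0811.1799].

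\bibitem{RVL} A.~R.~Ribeiro, D.~Vernieri and F.~S.~N.~Lobo, \emph{Effective $f(R)$ actions for modified loop quantum cosmologies via order reduction}, arXiv:2104.12283.

\bibitem{CM} A.~H.~Chamseddine and V.~Mukhanov, \emph{Resolving cosmological singularities}, JCAP \textbf{03} (2017) 009 [arXiv:1612.05860].

\bibitem{LLNW} D.~Langlois, H.~Liu, K.~Noui and E.~Wilson-Ewing, \emph{Effective loop quantum cosmology as a higher-derivative scalar-tensor theory}, Class. Quant. Grav. \textbf{34} (2017) 225004 [arXiv:1703.10812].

\bibitem{HAP} J.~de Haro, L.~Arest\'e Sal\'o and S.~Pan, \emph{Limiting curvature mimetic gravity and its relation to loop quantum cosmology}, Gen. Rel. Grav. \textbf{51} (2019) 49 [arXiv:1803.09653].

\bibitem{BM} J.~Borissova and J.~Magueijo, \emph{Modified Friedmann equations and non-singular cosmologies in $d=4$ non-polynomial quasi-topological gravities}, arXiv:2603.17654.

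\bibitem{AG} N.~Afshordi and K.~Giesel, \emph{A cuscuton representation of the loop quantum cosmology bounce}, arXiv:2609.35222.

\bibitem{SMvS} A.~Schmidt-May and M.~von Strauss, \emph{A link between ghost-free bimetric and Eddington-inspired Born-Infeld theory}, arXiv:1412.3812.

\bibitem{Bekenstein} J.~D.~Bekenstein, \emph{The relation between physical and gravitational geometry}, Phys. Rev. D \textbf{48} (1993) 3641.

\bibitem{ADLMO} K.~Aoki, A.~De Felice, C.~Lin, S.~Mukohyama and M.~Oliosi, \emph{Phenomenology in type-I minimally modified gravity}, JCAP \textbf{01} (2019) 017 [arXiv:1810.01047].

\bibitem{FC} J.~C.~Feng and S.~Carloni, \emph{New class of generalized coupling theories}, Phys. Rev. D \textbf{101} (2020) 064002.

\bibitem{BAL} J.~Ben Achour and E.~R.~Livine, \emph{Polymer quantum cosmology: lifting quantization ambiguities using a $SL(2,\mathbb R)$ conformal symmetry}, Phys. Rev. D \textbf{99} (2019) 126013 [arXiv:1806.09290].

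\bibitem{GM} J.~Garriga and V.~F.~Mukhanov, \emph{Perturbations in k-inflation}, Phys. Lett. B \textbf{458} (1999) 219.

\bibitem{WE} E.~Wilson-Ewing, \emph{The loop quantum cosmology bounce as a Kasner transition}, Class. Quant. Grav. \textbf{35} (2018) 065005 [arXiv:1711.10943].

\bibitem{CWE} M.~de Cesare and E.~Wilson-Ewing, \emph{A generalized Kasner transition for bouncing Bianchi I models in modified gravity theories}, JCAP \textbf{12} (2019) 039 [arXiv:1910.03616].

\bibitem{ABBOO} V.~I.~Afonso, C.~Bejarano, J.~Beltr\'an Jim\'enez, G.~J.~Olmo and E.~Orazi, \emph{The trivial role of torsion in projective invariant theories of gravity with non-minimally coupled matter fields}, Class. Quant. Grav. \textbf{34} (2017) 235003.

\end{thebibliography}

\end{document}
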